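# The first O(log L) Lee-Yang zeros of the critical four-dimensional φ⁴ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lee-Yang zeros of the weakly coupled lattice $\phi^4_4$ model at its critical point, on a torus of side $L$. For any fixed $T$, we locate each of the first $T\log L$ zeros with an error that is a vanishing fraction of their spacing. They are simple and obey the law $L^{-3}(\log L)^{-1/4}$ with explicit amplitudes. They also satisfy a quantization rule whose index crosses over from $j-1/3$ to $j-1/2$ when $j$ is of order $\log L$. The crossover function is an explicit series of Bessel functions with no free parameter. This extends a numerical study of the first four zeros [J. J. Ruiz-Lorenzo, Condens. Matter Phys., 2024, **27**, 33604], and determines the error of the half-integer rule used there.

**Key words:** Lee-Yang zeros, renormalization group, logarithmic corrections, finite-size scaling

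## 1. Introduction

The zeros of the partition function of a ferromagnet lie at imaginary values of the magnetic field [1], and their approach to the origin encodes the critical behavior. In four dimensions, the perturbative renormalization group (RG) predicts [2] that the critical zeros $h_j$ and their cumulative distribution scale as

$$h_j(L)\propto L^{-3}(\log L)^{-1/4},\qquad G(h)\propto h^{4/3}|\log h|^{1/3}.\tag{1.1}$$

Ruiz-Lorenzo [3] tested these laws on the first four zeros of the Ising model for $L\le64$. He passed from one law to the other with the rule of Janke and Kenna [4],

$$L^4G(h_j)=j-\tfrac12 .\tag{1.2}$$

Half-integer rules of this kind are proved at first-order transitions [5].

On the rigorous side, the scaling limits of the four-dimensional Ising model are Gaussian [6], and the RG flow of the weakly coupled $\phi^4_4$ model is under control [7–9]. The magnetization on the critical torus has a quartic limit law. This was proved for the hierarchical model by Michta, Park and Slade [10], and for the weakly coupled lattice model by Park [11]. By Hurwitz's theorem, Park's result gives the first law in (1.1) for each fixed $j$. The one-loop corrections to the quartic law go back to Brézin and Zinn-Justin [12]; see [13] for a recent study.

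These results do not reach the zeros of order $j\asymp\log L$. Near the $j$-th zero the partition function is exponentially small in $j$, far below the error of a limit law or of its expansion in powers of $\log L$.

Our objective is to control this regime. We prove that, uniformly for $j\le T\log L$,

$$L^4G(h_j)=j-\tfrac12+\psi\Big(\frac{j}{\log L}\Big)+r_j+o(1).\tag{1.3}$$

Here $G$ is independent of $L$ and has the form (1.1). The $r_j$ are pure numbers tending to zero, and $\psi(0)=1/6$, $\psi(\infty)=0$. The theorem concerns the weakly coupled model, and not the Ising model itself. We take the RG flow from [7–9]; the new part is the analysis in an imaginary field.

Section 2 defines the model, and section 3 collects the known results that we use. In section 4 we integrate out the non-uniform modes in a complex background. Section 5 contains the results on the zeros, and section 6 our conclusions.

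## 2. The model and observables

Let $\Lambda=(\mathbb Z/L\mathbb Z)^4$ with $L=b^N$, and consider the weight $e^{-\mathcal H}$ with

$$\mathcal H=\frac12\sum_{\langle x,y\rangle}(\phi_x-\phi_y)^2+\sum_x\Big(\frac\nu2\phi_x^2+\frac\lambda4\phi_x^4\Big).\tag{2.1}$$

Throughout, $b$ is a fixed large integer, $\lambda>0$ is fixed and small, and $\nu$ is the infinite-volume critical value. All limits are $N\to\infty$.

With $M=\sum_x\phi_x$, put $\mathcal Z_L(h)=\langle e^{ihM}\rangle$. Its zeros are real [14], and we denote the positive ones by $h_1\le h_2\le\cdots$.

We need two special functions. The first is $F(t)=\int_{\mathbb R}e^{-x^4+itx}dx$, whose zeros are real [15]. The positive ones are $t_1\approx3.453$, $t_2\approx6.784,\dots$ [16]. We set

$$\mathcal N(t)=\frac{3\sqrt3}{2\pi}\Big(\frac t4\Big)^{4/3},\qquad r_j=\mathcal N(t_j)-j+\tfrac13 .\tag{2.2}$$

The second is the regularized determinant of the torus,

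$$D(\eta)=e^{-8\eta\log2}\prod_{n\in\mathbb Z^4\setminus0}\Big(1+\frac\eta{|n|^2}\Big)\exp\Big(-\frac\eta{|n|^2}+\frac{\eta^2}{2|n|^4}\Big).\tag{2.3}$$

Its logarithm and powers are taken on $\operatorname{Re}\eta>-1$ with $\log D(0)=0$. The crossover function is

$$\psi(\tau)=-\frac{\operatorname{Im}\mathcal B(\eta_\tau)}{2\pi},\qquad 
\mathcal B(\eta)=2\eta\sum_{n\in\mathbb Z^4\setminus0}\frac{K_2(2\pi|n|\sqrt\eta)}{|n|^2},\qquad 
\eta_\tau=e^{i\pi/3}\sqrt{\frac{4\tau}{3\sqrt3\,\pi}},\tag{2.4}$$

where $K_2$ is the modified Bessel function.

## 3. Some theoretical results

At scale $k$, we measure lengths in units of $b^k$ and the field in units of $b^{-k}$. The torus then has side $R=b^{N-k}$ and is paved by unit blocks $B$. We write $\int$ for $b^{-4k}\sum_x$, $\hat p^2$ for the symbol of the rescaled $-\Delta$, and $|X|$ for the number of blocks in $X$.

Let $\|\phi\|_B$ be the maximum of the lattice derivatives of $\phi$ of orders $0,\dots,p_\Phi$ on a fixed neighborhood of $B$, where $p_\Phi$ is a fixed integer. Let $\|\nabla\phi\|_B$ be the same maximum with order zero omitted.

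The following statements hold for $k<N-1$. They are the one-component, massless case of [7, section 3, theorem 3.6], with the definitions and norms of [8, 9] and the covariance decomposition of [17].

**(a) Covariances.** On $\mathbb Z^4$, $(-\Delta)^{-1}=\sum_jC_j$ with $C_j$ positive semidefinite and $C_{j+1}(0)=O(b^{-2(j-k)})$. The kernel $w=w_k=\sum_{j\le k}C_j$ has range at most $1/2$, and $\int|w|\le C$. For every $s\geq0$,

$$0\le\hat\Gamma(p):=\hat p^{-2}-\hat w(p)\le\hat p^{-2}\min\{1,\,c_s(1+\hat p^2)^{-s}\},\tag{3.1}$$

with $c_s$ independent of $b$. We write $\bar w=\int w$.

**(b) Representation.** There is $z_0=O(\lambda)$ with the following property. Replace $\phi$ by $(1+z_0)^{1/2}\phi$ and write the weight as $e^{-\|\nabla\phi\|_2^2/2}Z_0(\phi)$. The convolution of $Z_0$ with the Gaussian measure of covariance $w$ is a constant times

$$Z_k(\phi)=\sum_XK(X,\phi)\,I(\Lambda\setminus X,\phi).\tag{3.2}$$

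The sum runs over unions of blocks. The factor $I$ is the product over blocks of $I(B)=e^{-V(B)}(1+W(B))$, with

$$V(B)=\int_B\Big(\frac{g_k}4\phi^4+\frac{\mu_k}2\phi^2-\frac{z_k}2\phi\Delta\phi\Big).$$

**(c) Flow.** The couplings do not depend on $N$. For large $k$, $g_k\asymp1/k$ and $|\mu_k|+|z_k|\le Cg_k$. With $\check g_k=g_k(1+4\mu_k\bar w)$,

$$\check g_{k+1}=\check g_k-9\Big(\int w_{k+1}^2-\int w_k^2\Big)\check g_k^2+O(g_k^3),\qquad 
b^{-2}\mu_{k+1}=\mu_k+3g_kC_{k+1}(0)+O(g_k^2).\tag{3.3}$$

**(d) Second order.** $W(B)$ is an even polynomial of degree six. Its homogeneous parts are multilinear forms of norm $O(g_k^2)$ with respect to $\|\cdot\|_B$. The sum $W(\Lambda)=\sum_BW(B)$ is translation invariant, and its sextic part is $\frac12g_k^2(\phi^3,w\phi^3)$. The parts of lower degree vanish on constant fields.

**(e) Remainder.** $K(\emptyset)=1$, $K(X)$ depends on the field in a fixed neighborhood of $X$, and $K$ factorizes over connected components. Let $Y$ be connected, and take derivatives of order $r\le10$ in directions with $\max_{B\subset Y}\|\cdot\|_B\le1$. For an absolute $\delta_0>0$, these derivatives of $K(Y)$ are at most $Cg_k^{\delta_0(|Y|-16)_+}$ times

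- $g_k^3$, at $\phi=0$;
- $g_k^{(3+r)/4}\exp\big(\kappa\sum_{B\subset Y}\|\nabla\phi\|_B^2\big)$, at any real $\phi$.

Up to an absolute factor, $\kappa$ is the inverse square of the large constant $\ell_0$ of [9]. It is as small as we wish when $b$ is large.

Taylor's formula with a remainder of order nine turns (e) into

$$|K(Y,\phi)|\le Cg_k^{\delta_0(|Y|-16)_+}\min\Big\{g_k^3\big(1+\max_{B\subset Y}\|\phi\|_B\big)^9,\ g_k^{3/4}\Big\}\,e^{\kappa\sum_{B\subset Y}\|\nabla\phi\|_B^2}.\tag{3.4}$$

This is the only property of $K$ that we use. Summing the second equation of (3.3) from $k$ to infinity gives

$$\mu_k=-3g_k\big(\mathcal C_\infty(0)-w(0)\big)+O(g_k^2),\tag{3.5}$$

where $\mathcal C_\infty=(-\Delta)^{-1}$ on $\mathbb Z^4$.

Let $\mathcal C_L$ be the Green function of the torus without its zero mode, and put $\Theta(s)=\sum_{n\in\mathbb Z^4}e^{-s|n|^2}$. The standard finite-size expansions [18] are

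$$R^2\big(\mathcal C_L(0)-\mathcal C_\infty(0)\big)\to\frac1{4\pi^2}\int_0^\infty\Big(\Theta-1-\frac{\pi^2}{s^2}\Big)ds=-\frac{8\log2}{4\pi^2},\qquad 
\int\mathcal C_L^2=\frac{\log L}{8\pi^2}+\Pi+o(1),\tag{3.6}$$

with $\Pi$ a constant. The integral over $s$ is the value at $\sigma=1$ of $\sum_{n\neq0}|n|^{-2\sigma}=8(1-4^{1-\sigma})\zeta(\sigma)\zeta(\sigma-1)$.

We define a running logarithm and a running coupling by

$$\ell=\ell_N=\log L+8\pi^2\Big(\frac1{9\check g_N}-\int w_N^2+\Pi\Big),\qquad u=\frac{8\pi^2}{9\ell}.\tag{3.7}$$

By (3.3), the bracket has increments $O(1/N)$. Hence $\ell_{N+1}-\ell_N=\log b+O(1/N)$ and $\ell=\log L+O(\log\log L)$.

Finally, we use the GHS inequality [14] and Park's susceptibility estimate [11], in the form

$$\langle M^2\rangle=O\big(L^6\sqrt{\log L}\big).\tag{3.8}$$

## 4. Integration of the non-uniform modes

### 4.1. Reduction to the uniform mode

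We stop the flow at a scale $k=k(N)$ for which $\Phi:=(g_kR^2)^{-1/2}\asymp(\log N)^{1/4}$, and drop the index $k$ from the couplings. Then

$$g\asymp N^{-1},\qquad gR^2=\Phi^{-2},\qquad g\Phi^4R^4=g^{-1},\qquad e^{C\Phi^2}=g^{-o(1)}.\tag{4.1}$$

At this scale, the uniform field associated with the zeros of order $\log L$ has size $\Phi$.

Let $\Gamma$ be the covariance on mean-zero fields with multiplier (3.1). Put $\Gamma_0=\Gamma(0)$ and $\|v\|_\Gamma^2=(v,\Gamma^{-1}v)$; modes with $\hat\Gamma=0$ are omitted. By (3.1) and the Poincaré and Sobolev inequalities, a mean-zero field $v$ satisfies

$$\frac{16}{R^2}\|v\|_2^2\le\|\nabla v\|_2^2\le\|v\|_\Gamma^2,\qquad 
\sum_B\|\nabla v\|_B^2\le C_0\|v\|_\Gamma^2,\qquad 
\Big(\sum_B\|v\|_B^4\Big)^{1/2}\le C\|v\|_\Gamma^2,\tag{4.2}$$

with $C_0$ independent of $b$. In particular, $\sum_{B\subset S}\|v\|_B^2\le C|S|^{1/2}\|v\|_\Gamma^2$ for every $S$.

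For real $a$, put $\rho(a)=\mathsf E_\Gamma Z_k(a+\zeta)$. Up to a constant, $\rho$ is the density of the average field convolved with a Gaussian of variance $\bar w/R^4$, which is the zero mode of $w$. Therefore

$$\mathcal Z_L(h)=\text{const}\cdot e^{\bar wR^4\mathfrak h^2/2}\int e^{i\mathfrak hR^4a}\rho(a)\,da,\qquad \mathfrak h=(1+z_0)^{1/2}b^{3k}h.\tag{4.3}$$

We also use the variables

$$x=\Big(\frac u4\Big)^{1/4}Ra,\qquad t=(1+z_0)^{1/2}\Big(\frac{9\ell}{2\pi^2}\Big)^{1/4}L^3h,\qquad \varepsilon_L=\frac{\sqrt2}{\pi\sqrt\ell},\tag{4.4}$$

so that $tx=\mathfrak hR^4a$. Let $\rho^\flat$ be the part of $\rho$ that comes from the terms of (3.2) with $|X|\le1/g$.

**Proposition 1.** *Fix $A>0$. The function $\rho^\flat$ continues analytically to $|a|\le A\Phi$. There are $c>0$ and $\rho_0=e^{o(1/g)}$ such that the following hold uniformly for $a=\alpha+iy$ in this disc.*

*(i) If $\alpha^2\ge3y^2-\Phi^2$, then*
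$$\rho^\flat(a)=(1+o(1))\,\rho_0\,e^{-x^4+\bar wg^2R^4a^6/2}\,D(\varepsilon_Lx^2)^{-1/2}.$$

*(ii) If $\alpha^2<3y^2-\Phi^2$, then $|\rho^\flat(a)|\le\exp(2gy^4R^4-c/g)$.*

*(iii) If $y=0$, then $|\rho(a)-\rho^\flat(a)|\le g^{c/g}$.*

The rest of this section proves the proposition. Constants may depend on $A$, $b$ and $\lambda$ unless stated otherwise.

### 4.2. Complex translations

The functions $K(X)$ are not known to be analytic. We therefore translate the field into the complex plane only away from $X$.

Let $\vartheta$ be a field, let $[\vartheta]$ be the supremum of its derivatives of orders $0,\dots,p_\Phi+2$, and put $\omega=(1+w\Delta)\vartheta$. For $|X|\le1/g$, multiply $\vartheta$ by a smooth cutoff equal to one on a large enough fixed neighborhood of $X$. Cancel the integral of the product with equal smooth bumps on $|X|$ blocks away from $X$; there is room for them because $1/g\ll R^4$. Call the result $\vartheta_X$, and set

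$$f_X=-\Delta\vartheta_X,\qquad \omega_X=\Gamma f_X=(1+w\Delta)\vartheta_X .$$

These fields are linear in $\vartheta$ and have the following properties.

- Since $w$ has finite range, $\omega_X=\omega$ wherever $K(X)$ depends on the field.
- $|f_X|$ and $\|\omega_X\|_B$ are at most $C[\vartheta]$.
- There is a union of blocks $S=S(X)\supset X$, with $|S|\le C|X|$, that supports $f_X$ and $\omega_X$ and is such that $I(B)$ does not depend on $\omega_X$ for $B\not\subset S$.

For real $a$ and $\alpha$, take the constant $\vartheta=\omega=a-\alpha$. Translating $\zeta$ by $-\omega_X$ in each term gives

$$\rho^\flat(a)=\mathsf E_\Gamma\sum_{|X|\le1/g}K(X,\alpha+\zeta)\,I(\Lambda\setminus X,a+\zeta-\omega_X)\,e^{(f_X,\zeta)-(f_X,\omega_X)/2}.\tag{4.5}$$

The integrand is entire in $a$, and the bounds of the next subsection dominate it. This gives the analytic continuation, independently of $\alpha$. From now on $\alpha=\operatorname{Re}a$, so $f_X$ is purely imaginary and the exponential has modulus at most $e^{C\Phi^2|X|}$.

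### 4.3. Large fields

Let $P$ be a centered Gaussian measure, with Cameron-Martin norm $\|\cdot\|_P$, and let $P(\mathcal G)\ge1/2$. By Borell's inequality [19], the distance to $\mathcal G$ exceeds $r$ with probability at most $e^{-r^2/2}$. Hence, if $q\theta<1$,

$$|H(\zeta+v)|\le C'e^{\theta\|v\|_P^2/2}\ \ \text{for all }\zeta\in\mathcal G\text{ and all }v\quad\Longrightarrow\quad \mathsf E_P|H|^q\le\frac{C'^q}{1-q\theta}.\tag{4.6}$$

This splitting into a typical field and a translation is in the spirit of the variational method of [20].

All our measures $P$ are translation invariant, with covariance at most $2\Gamma$. For them, the set

$$\mathcal G_0=\Big\{\max_B\|\zeta\|_B\le C_1\sqrt{\log R},\quad \sum_B\|\zeta\|_B^6\le CR^4\Big\}$$

has probability tending to one, with $C_1$ independent of $b$. The first condition follows from a union bound. The second follows from Gaussian concentration and (4.2).

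**Lemma 1.** *There is $\delta>0$ such that, for $\zeta\in\mathcal G_0$, real mean-zero $v$ and $|\alpha|\le A\Phi$,*

$$\sum_Xg^{-\delta|X|}|K(X,\alpha+\zeta+v)|\le2e^{\|v\|_\Gamma^2/50}.\tag{4.7}$$

*If $v=0$, the terms with $X\ne\emptyset$ sum to at most $2g^{1/2}$.*

*Proof.* Take $\delta=\min(\delta_0/4,1/3200)$. For $\kappa$ small, the exponentials in (3.4) multiply to at most $g^{-\delta|X|}e^{\|v\|_\Gamma^2/100}$, by (4.2) and the definition of $\mathcal G_0$.

Assign each component $Y$ to a block where $\|\phi\|_B$ is maximal. There are at most $C^n$ components of size $n$ containing a given block. The remaining weights, summed over connected $Y$, are therefore at most

$$Cg^{-1/100}\sum_B\min\big\{g^3(\log R+\|v\|_B)^9,\ g^{3/4}\big\}\le g^{1/2}+g^{1/5}\|v\|_\Gamma^2 .$$

Here we used $\min\{g^3s^9,g^{3/4}\}\le g^{5/4}s^2$ and $R^2\le1/g$. Both claims follow by exponentiating this bound. ∎

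We next bound $I$. Write $\phi=\phi'+v$, with $\phi'$ complex and $v$ real. We have $\|v\|_B\le C\|v\|_{L^4(B)}+C\|\nabla v\|_B$ and $\log(1+s^3)\le C\min(s,s^2)$. Hence

$$\log(1+Cg^2\|\phi\|_B^6)\le Cg^2\|\phi'\|_B^6+Cg^{4/3}\int_Bv^4+Cg^{2/3}\|\nabla v\|_B^2 .\tag{4.8}$$

The quartic part of $V$ absorbs the middle term. So, if $\|\phi'\|_B\le C\sqrt{\log R}$,

$$|I(B,\phi'+v)|\le\exp\big(1+Cg\|v\|_B^2+Cg^{2/3}\|\nabla v\|_B^2\big).\tag{4.9}$$

By (4.2), the last two terms sum over all blocks to $o(1)\|v\|_\Gamma^2$.

Put $U(s)=\frac g4(s^2-3y^2)^2$, so that $-\frac g4\operatorname{Re}(s+iy)^4=2gy^4-U(s)$. The quadratic part of $V(B,a+\zeta+v)$ is at most $Cg(\Phi+\|\zeta\|_B+\|v\|_B)^2$ in modulus. Also $gv^4\le CU(\alpha+\zeta+v)+Cg(\Phi+|\zeta|)^4$. With (4.8), this gives for $\zeta\in\mathcal G_0$ and any union of blocks $Y$

$$|I(Y,a+\zeta+v)|\le\exp\Big(2gy^4|Y|-\tfrac12\int_YU(\alpha+\zeta+v)+o(1/g)+o(1)\|v\|_\Gamma^2\Big).\tag{4.10}$$

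*Proof of (iii).* Use (4.10) with $y=0$ and $Y=\Lambda\setminus X$. Lemma 1 supplies a factor $g^{\delta/g}$ for the terms with $|X|>1/g$, and (4.6) bounds the expectation. ∎

*Proof of (ii).* In this case $U(\alpha)\ge g\Phi^4/4$. Considering $|\chi|\le c'\Phi$ and $|\chi|>c'\Phi$ separately, we obtain

$$U(\alpha+\chi)\ge cg\Phi^4-R^{-2}\chi^2\qquad\text{for all real }\chi.$$

In (4.5), use (4.10) on $\Lambda\setminus S$, (4.9) on $S\setminus X$, and lemma 1. On $\mathcal G_0$ we have

$$\tfrac12R^{-2}\|\zeta+v\|_2^2\le CR^2+\|v\|_\Gamma^2/16,$$

and $R^2=o(1/g)$. Now (4.6) and $g\Phi^4R^4=1/g$ give the claim. ∎

### 4.4. The complex Gaussian measure

Assume the condition in (i), and put $m^2=3ga^2$. Then $|m^2|\le CR^{-2}$ and $\operatorname{Re}m^2\ge-R^{-2}$.

Let $H_n$ be the Wick powers of variance $\Gamma_0$. For mean-zero $\chi$,

$$V(\Lambda,a+\chi)=R^4\Big(\frac g4a^4+\frac\mu2a^2\Big)+\frac12\big(\chi,(m^2-z\Delta)\chi\big)+\int\mathcal Y(\chi)+V_0,$$

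$$\mathcal Y=gaH_3+\frac g4H_4+\frac{\mu'}2H_2,\qquad \mu'=\mu+3g\Gamma_0 .$$

The constant $V_0=O(gR^4)$ does not depend on $a$. Since $w+\Gamma=\mathcal C_L+\bar w/R^4$, equations (3.5) and (3.6) give

$$\mu'=-3gR^{-2}\Big(\frac{8\log2}{4\pi^2}+o(1)\Big).\tag{4.11}$$

The leading part of the mean of $W(\Lambda,a+\zeta)$ is

$$\overline W=g^2R^4\Big[\tfrac12\bar wa^6+\Big(3\bar w\Gamma_0+\tfrac92\int w\Gamma\Big)a^4\Big].$$

Define $\mathcal F(\zeta)$ by writing the integrand of (4.5) as

$$\exp\Big(-R^4\big(\tfrac g4a^4+\tfrac\mu2a^2\big)-V_0+\overline W-\tfrac12\big(\zeta,(m^2-z\Delta)\zeta\big)\Big)\,\mathcal F(\zeta).$$

Then

$$\rho^\flat(a)=e^{-R^4(ga^4/4+\mu a^2/2)-V_0+\overline W}\,\det\big(1+(m^2-z\Delta)\Gamma\big)^{-1/2}\,\mathsf E_1\mathcal F,\tag{4.12}$$

where $\mathsf E_1$ is the normalized complex Gaussian measure with inverse covariance $Q=\Gamma^{-1}-z\Delta+m^2$.

We must show that $\mathsf E_1\mathcal F\to1$. Taking absolute values is not enough, because the total variation of $\mathsf E_1$ can be a large power of $R$. We interpolate to a measure of bounded variation.

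Fix $p_0>0$ such that $\hat p^2|\hat w(p)|\le1/2$ for $|p|\le p_0$. Let $\Omega$ be the multiplier $\operatorname{Im}Q^{-1}$ restricted to $|p|\le p_0$. It has constant sign, and $|\Omega(p)|\le CR^{-2}\hat p^{-4}$. For $0\le s\le1$, let $\mathsf E_s$ have covariance

$$Q_s^{-1}=Q^{-1}-i(1-s)\Omega .$$

On a mode with $|p|\le p_0$ and $Q=q_1+iq_2$, we have

$$Q_s=\frac{(q_1^2+q_2^2)(q_1+isq_2)}{q_1^2+s^2q_2^2}.$$

Thus $\operatorname{Re}Q_s\ge\operatorname{Re}Q\ge\Gamma^{-1}/2$ and $|Q_s-Q|\le CR^{-2}$.

The modulus of $\mathsf E_s$ is $\Xi_sP_s$, where $P_s$ is the Gaussian probability with inverse covariance $\operatorname{Re}Q_s$ and

$$\Xi_s=\prod_p\Big(1+\frac{(\operatorname{Im}Q_s)^2}{(\operatorname{Re}Q_s)^2}\Big)^{1/4}\le\exp\Big(CR^{-4}\sum_p\hat\Gamma^2\Big)\le R^C .$$

For $s=0$ only the modes with $|p|>p_0$ contribute, so $\Xi_0\le C$.

**Lemma 2.** *Let $\vartheta$ be real with mean zero, and let $\omega=(1+w\Delta)\vartheta$. The function $\xi\mapsto\mathsf E_s\mathcal F(\zeta+\xi\omega)$ continues analytically to $|\xi|\,[\vartheta]\le R^{-3/4}$, where it is bounded by $C\Xi_s$. Moreover, $\mathsf E_{P_0}|\mathcal F-1|\to0$.*

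*Proof.* Absorb $\xi$ into $\vartheta$, and let $f'_X,\omega'_X$ be the fields of section 4.2 built from it. In the term $X$ of $\mathcal F$, translate $\zeta$ by $-\omega'_X$. The argument of $K$ returns to $\alpha+\zeta$, and a factor

$$\exp\big((Q_s\omega'_X,\zeta)-\tfrac12(\omega'_X,Q_s\omega'_X)\big)$$

appears. The new integrand $\mathcal F_\omega$ is analytic in $\xi$. We bound $\mathcal F_\omega(\zeta+v)$ for $\zeta\in\mathcal G_0$, writing $P=P_s$, $\tilde\zeta=\zeta+\omega$ and $\chi=\tilde\zeta+v$.

Apart from $K(X)$, the term $X$ is

$$e^{-\int_{\Lambda\setminus S}\mathcal Y(\chi)}\cdot e^{-\overline W}\prod_{B\not\subset S}\big(1+W(B,a+\chi)\big)$$

times factors attached to $S$. We treat these three contributions in reverse order.

*Step 1: the factors attached to $S$.* Their product is at most $\exp(C\Phi^2|S|+o(1)\|v\|_\Gamma^2)$. To check this we use (4.2) and $|S|^{1/2}\le CR\Phi$.

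- The factors $I(B)$ with $B\subset S\setminus X$ are bounded by (4.9).
- The constant, linear and quadratic terms of $V$ that are missing on $S$, and the change of the quadratic form caused by $\omega'_X$, contribute at most $1+CR^{-2}\|v\|_B^2$ per block to the exponent.
- The first translation contributes $C\Phi^2|S|$, since $f_X$ is imaginary.
- In the second translation, $Q_s\omega'_X$ is a field of size $CR^{-3/4}$ supported in $S$, plus a field of $L^2$ norm at most $CR^{-11/4}|S|^{1/2}$. The pairings contribute $C|S|+o(1)\|v\|_\Gamma^2$.

*Step 2: the factors $1+W$.* Considering $\|\chi\|_B\le\Phi$ and $\|\chi\|_B>\Phi$ separately, property (d) gives

$$\log|1+W(B,a+\chi)|\le\operatorname{Re}\big[W(B,a)+W'(B,a)\chi\big]+Cg^2\Phi^4(1+\|\chi\|_B^2)+\log(1+Cg^2\|\chi\|_B^6).$$

Summed over all blocks, the square bracket equals $\frac12\bar wg^2R^4a^6=\overline W+O(1)$, because $\chi$ has mean zero. Its part on $S$ is bounded as in step 1. By (4.8) and $g^2\Phi^4R^4=1$, the remaining terms sum to at most

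$$C+o(1)\|v\|_\Gamma^2+Cg^{4/3}\int_{\Lambda\setminus S}v^4 .$$

*Step 3: the terms of $\mathcal Y(\tilde\zeta+v)$ of order zero and one in $v$.* Extending their integrals from $\Lambda\setminus S$ to $\Lambda$ costs $C|S|+o(1)\|v\|_\Gamma^2$.

The variance of $\zeta_x$ under $P$ is $\Gamma_0+O(R^{-2}\log R)$. Expand $\mathcal Y(\zeta+\omega)$ in the Wick powers of $P$. The coefficient of order $n$ is $O(g\Phi R^{-3(3-n)/4})$ for $n\le3$, and $O(g)$ for $n=4$.

By (3.1) and Young's inequality, the Fourier transform of $\Gamma(x)^n$ is at most $C\gamma_n$, where $\gamma_1=R^2$, $\gamma_2=\log R$ and $\gamma_3=\gamma_4=1$. It follows that

$$\mathsf E_P\Big|\int\mathcal Y(\tilde\zeta)\Big|^2+\mathsf E_P\sup_{\|v\|_\Gamma\le1}\Big|\int\mathcal Y'(\tilde\zeta)v\Big|^2\le Cg^2\Phi^2\big(R^{7/2}+R^3+R^{5/2}\log R+R^4\big)\to0 .\tag{4.13}$$

Let $\mathcal G\subset\mathcal G_0$ be the event on which both quantities under the expectations are at most one. Then $P(\mathcal G)\to1$. On $\mathcal G$, the two extended integrals contribute at most $C+\|v\|_\Gamma^2/100$.

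*Step 4: the terms of order two to four in $v$.* For any $\epsilon>0$, their real part is pointwise at least

$$g\alpha v^3+(\tfrac14-\epsilon)gv^4-fv^2,\qquad f=C_\epsilon\,g(\Phi+|\tilde\zeta|)(1+|\tilde\zeta|).$$

On $\mathcal G_0$ we have $\|f\|_2\le Cg\Phi R^2=C/\Phi$. Hence $\int fv^2=o(1)\|v\|_\Gamma^2$ by (4.2). After absorbing the quartic term of step 2, we use

$$g\alpha v^3+(\tfrac14-2\epsilon)gv^4\ge-\frac{g\alpha^2v^2}{1-8\epsilon}.$$

*Step 5: summation over $X$.* Since $e^{C\Phi^2|S|}\le g^{-\delta|X|}$, lemma 1 applies. For $\epsilon$ small in terms of $A$ and $\zeta\in\mathcal G$, it gives

$$\log|\mathcal F_\omega(\zeta+v)|\le C+\tfrac1{10}\|v\|_\Gamma^2+(g\alpha^2+R^{-2})\|v\|_2^2 .$$

On the other hand,

$$\tfrac12\|v\|_P^2\ge(\tfrac12-Cg)\|v\|_\Gamma^2+\tfrac32g(\alpha^2-y^2)\|v\|_2^2 ,$$

and the condition in (i) gives $\frac32g(\alpha^2-y^2)\ge g\alpha^2-\frac12R^{-2}$. By (4.2),

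$$\log|\mathcal F_\omega(\zeta+v)|\le C+\tfrac12\|v\|_P^2-\tfrac14\|v\|_\Gamma^2 .$$

Since $\|v\|_P\le C\|v\|_\Gamma$, (4.6) bounds $\mathcal F_\omega$ in $L^q(P)$ for some $q>1$. This proves the first claim.

*Step 6: convergence.* By this $L^q$ bound, it suffices to show that $\mathcal F\to1$ in $P_0$-probability. On $\mathcal G$, the terms with $X\ne\emptyset$ sum to $O(g^{1/2})$ by lemma 1. In the term $X=\emptyset$, we have $\int\mathcal Y(\zeta)\to0$ by (4.13), and $\sum_B|W(B)|^2\to0$ on $\mathcal G_0$.

It remains to treat $W(\Lambda,a+\zeta)$. By (d), its mean is $\overline W+O(g^2\Phi^2R^4)+o(1)=\overline W+o(1)$. Its part linear in $\zeta$ vanishes. The Gaussian Poincaré inequality and (4.2) then bound its variance by $Cg^4\Phi^8R^6=CR^{-2}$. ∎

*Proof of (i).* Let $\omega$ be a real Gaussian field of covariance $|\Omega|$. The heat equation for Gaussian densities gives

$$\frac{d^l}{ds^l}\mathsf E_s\mathcal F=\frac{(\pm i/2)^l}{(2l-1)!!}\,\mathsf E_\omega\,\partial_\xi^{2l}\,\mathsf E_s\mathcal F(\zeta+\xi\omega)\Big|_{\xi=0}.$$

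The field $\vartheta=(1+w\Delta)^{-1}\omega$ has momenta $|p|\le p_0$ and pointwise variance $O(R^{-2}\log R)$. Hence $\mathsf E[\vartheta]^{2l}\le C_l(R^{-1}\log R)^{2l}$. Lemma 2 and Cauchy's estimate yield

$$\Big|\frac{d^l}{ds^l}\mathsf E_s\mathcal F\Big|\le C_l\,(R^{-1/4}\log R)^{2l}\,\Xi_s .$$

Expand around $s=0$, to a fixed order large enough to beat $\Xi_s\le R^C$ in the remainder. Since $\Xi_0\le C$, we obtain

$$\mathsf E_1\mathcal F=\mathsf E_0\mathcal F+o(1)=1+o(1).$$

We now evaluate the prefactor in (4.12). Its determinant equals $\det(1-z\Delta\Gamma)\det(1+m^2\Gamma)\,e^{O(gR^2)}$. Put $\rho_0=e^{-V_0}\det(1-z\Delta\Gamma)^{-1/2}$, which is $e^{O(gR^4)}=e^{o(1/g)}$. Next,

$$\log\det(1+m^2\Gamma)=m^2R^4\Gamma_0-\tfrac12m^4R^4\int\Gamma^2+\sum_{p\ne0}\Big[\log(1+m^2\hat\Gamma)-m^2\hat\Gamma+\tfrac12m^4\hat\Gamma^2\Big].$$

By dominated convergence, the last sum is the logarithm of the product in (2.3) at $\eta=m^2R^2/4\pi^2$, up to $o(1)$.

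The first term replaces $\mu$ by $\mu'$ in (4.12). By (4.11), this produces the factor $e^{4\eta\log2+o(1)}$, which completes $D(\eta)^{-1/2}$.

The coefficient of $-R^4a^4/4$ in the exponent is

$$g-12g^2\bar w\Gamma_0-9g^2\int(\Gamma^2+2w\Gamma)=\check g_k-9g^2\Big(\int\mathcal C_L^2-\int w^2\Big)+o(g^2)=u+o(g^2).$$

The first equality uses (4.11). The second uses (3.3), (3.6), (3.7) and $N-k=O(\log N)$. Since $g^2R^4|a|^4=O(1)$, the quartic term is $-x^4+o(1)$.

Finally, $g/u=1+O(\log N/N)$, so $\eta=\varepsilon_Lx^2+o(1)$. ∎

## 5. Results

**Theorem.** *Let $b$ be sufficiently large and $\lambda>0$ sufficiently small. There is a function $G$, independent of $L$ and defined in (5.6) below, with*

$$G(h)\sim\frac{3^{11/6}(1+z_0)^{2/3}}{16\pi^{5/3}}\,h^{4/3}|\log h|^{1/3}\qquad(h\downarrow0),$$

*such that the following holds for every $T>0$. For large $L=b^N$, the zeros $h_j$ with $j\le T\log L$ are simple. Uniformly in this range, they satisfy the quantization rule (1.3) and*

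$$h_j(L)=(1+o(1))\,(1+z_0)^{-1/2}\Big(\frac{2\pi^2}9\Big)^{1/4}t_j\,L^{-3}(\log L)^{-1/4}.\tag{5.1}$$

*Moreover, $r_j\to0$, $\psi(\tau)=O(e^{-3\tau^{1/4}})$ as $\tau\to\infty$, and*

$$\psi(\tau)=\frac16-\frac{2\sqrt3\log2}{\pi}|\eta_\tau|+O(\tau|\log\tau|)\qquad(\tau\downarrow0).$$

The proof occupies the next three subsections.

### 5.1. The partition function

Fix $T'$ and let $0\le t_0\le T'\ell^{3/4}$. The saddle points of $-x^4+it_0x$ that matter are

$$x_*=(t_0/4)^{1/3}e^{i\pi/6}\qquad\text{and}\qquad-\bar x_* .$$

Let $J_\pm(t)$ be the integrals of $e^{-x^4+itx}$, taken from left to right, over the halves $\pm\operatorname{Re}x>0$ of the line $\operatorname{Im}x=\operatorname{Im}x_*$. Put

$$\eta_*=\varepsilon_Lx_*^2,\qquad E=\frac{e^{\operatorname{Re}3x_*^4}}{1+|x_*|}.$$

**Proposition 2.** *There is $c_L>0$ such that, uniformly in $t_0$ and in complex $t$ with $|t-t_0|\le C(1+t_0)^{-1/3}$,*

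$$c_L\mathcal Z_L(h)=D(\eta_*)^{-1/2}J_+(t)+D(\bar\eta_*)^{-1/2}J_-(t)+o(E).\tag{5.2}$$

*Proof.* We divide $\rho$ by $\rho_0$, and cut the integral (4.3) at $|x|=x_c=A'\ell^{1/4}$, with $A'$ large in terms of $T'$. This corresponds to $|a|\asymp A'\Phi$, so proposition 1 applies. The prefactor in (4.3) is $e^{O(\Phi^2)}$.

*The tails.* Let $x$ have density proportional to $\rho$. By (3.8), its standard deviation $\sigma$ is bounded. By the GHS inequality, its variance under any real exponential tilt is at most $\sigma^2$.

Choose the tilt under which the mean is $x_c-2\sigma$. By Chebyshev's inequality, the tilted measure gives more weight to $[x_c-4\sigma,x_c]$ than to $(x_c,\infty)$. The tilt is increasing in $x$, so the same holds without it.

Proposition 1 therefore bounds the mass of $|x|>x_c$ by $Ce^{-x_c^4/2}$, and the total mass by a constant. The variance bound also gives bounded exponential moments. By the Cauchy-Schwarz inequality, the tails contribute $O(e^{-x_c^4/4})$ for our complex $t$, which is negligible.

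*The contour.* On $[-x_c,x_c]$, replace $\rho$ by $\rho^\flat$ using (iii). Then move the segment up to the line $x=x_1+ix_2$, with $x_2=\operatorname{Im}x_*$. The vertical sides contribute $O(e^{-x_c^4/2})$, by (i).

On the horizontal line,

$$|e^{-x^4+it_0x}|=e^{\operatorname{Re}3x_*^4}\,e^{-(x_1^2-3x_2^2)^2}.$$

The integral of $|e^{-x^4+itx}|$ along it is therefore $O(E)$. The part of the line covered by (ii) is smaller than $E$ by a factor $e^{-c/g}$.

On the rest of the line, $D^{-1/2}$ is bounded. The sextic term in (i) and the prefactor in (4.3) combine into

$$\exp\Big(\tfrac12\bar wR^{-2}(u/4)^{1/2}\big[16(g/u)^2x^6+t^2\big]\Big)=e^{O(\Phi^2)}.\tag{5.3}$$

We may thus restrict the integral to $|x_1^2-3x_2^2|\le\log N$.

In this region $x^2$ is within $O(\log N)$ of $x_*^2$ if $x_1>0$, and of $\bar x_*^2$ if $x_1<0$. Hence $\varepsilon_Lx^2$ equals $\eta_*$ or $\bar\eta_*$ up to $o(1)$. Since $16x_*^6=-t_0^2$, the square bracket in (5.3) is $O(N\log N)$. Its coefficient is $O(N^{-3/2}\Phi^2)$, so (5.3) tends to one. This proves (5.2). ∎

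### 5.2. Scaling of the zeros

As $t_0\to\infty$, the saddle-point method gives

$$J_+(t)=(1+o(1))\sqrt{\pi/6}\;x_*^{-1}\,e^{3x_*^4+ix_*(t-t_0)},\tag{5.4}$$

and $J_-(t)=\overline{J_+(\bar t)}$. Note that $\operatorname{Im}3x_*^4=\pi\mathcal N(t_0)$.

We first recall why the zeros of $F$ are simple and why $r_j\to0$. Both facts are known [16, 21], but we need the exact indexing.

Integration by parts gives $4F'''=tF$, and hence

$$2FF''-F'^2=-\tfrac12\int_t^\infty sF(s)^2\,ds<0\qquad(t\geq0).$$

So $F'\ne0$ at each zero. Next, (5.4) gives $\mathcal N(t_j)=j-\frac13+n_0+o(1)$ for some integer $n_0$. The counting function of the zeros is then $\mathcal N(t)-\frac16-n_0$, plus a bounded term of asymptotic mean zero. The Hadamard product $F(t)=F(0)\prod_j(1-t^2/t_j^2)$ yields

$$\log F(is)=3(s/4)^{4/3}-(\tfrac13+2n_0)\log s+o(\log s).$$

Laplace's method gives $F(is)\asymp s^{-1/3}e^{3(s/4)^{4/3}}$. Therefore $n_0=0$.

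We turn to $\mathcal Z_L$. For bounded $t$, proposition 2 shows that $c_L\mathcal Z_L\to F$ locally uniformly. For each fixed $j$, the $j$-th zero is thus simple, and its value $t^{(j)}$ in the variable $t$ tends to $t_j$.

For large $t$, define the phase

$$\varphi_L(t)=\pi\mathcal N(t)-\frac\pi6-\frac12\operatorname{Im}\log D(\eta_\tau),\qquad \tau=\frac{\mathcal N(t)}\ell .$$

By (2.4) and (4.4), $\eta_\tau=\eta_*$ at $t=t_0$. Also $\varphi_L'(t_0)=(1+o(1))\frac{\sqrt3}2|x_*|$.

Put $\xi=|x_*|(t-t_0)$. By (5.2) and (5.4), as $N,t_0\to\infty$, the function $\mathcal Z_L$ is a positive multiple of

$$e^{-\xi/2}\cos\Big(\varphi_L(t_0)+\tfrac{\sqrt3}2\xi\Big)+o(1),$$

locally uniformly in complex $\xi$. By Rouché's theorem, the large zeros are simple and correspond one-to-one to the solutions of $\varphi_L\in\pi(\mathbb Z+\frac12)$, with an error in phase that tends to zero.

At a large fixed index, $t^{(j)}\to t_j$ and $\log D\to0$. Since $r_j$ is then small, the $j$-th zero corresponds to $\varphi_L=\pi(j-\frac12)$. Considering subsequences with $j$ bounded and with $j\to\infty$, we conclude that, uniformly for $j\le T\log L$,

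$$\mathcal N(t^{(j)})=j-\frac13+r_j+\frac1{2\pi}\operatorname{Im}\log D(\eta_\tau)+o(1),\qquad \tau=\frac{\mathcal N(t^{(j)})}{\ell}=\frac j{\log L}+o(1).\tag{5.5}$$

The term with $D$ is $O(\sqrt{j/\ell})$. Hence $t^{(j)}/t_j\to1$ uniformly, and (4.4) gives (5.1).

### 5.3. Density of the zeros

It remains to separate the bulk and finite-size parts of $\log D$. Poisson summation gives

$$\Theta(s)-\frac{\pi^2}{s^2}=\frac{\pi^2}{s^2}\sum_{n\ne0}e^{-\pi^2|n|^2/s},\qquad\text{so}\qquad 
\mathcal B(\eta)=\int_0^\infty\Big(\Theta-\frac{\pi^2}{s^2}\Big)e^{-s\eta}\,\frac{ds}s$$

for $\operatorname{Re}\eta>0$. From (2.3), $(\log D)'''=\int_0^\infty s^2(\Theta-1)e^{-s\eta}ds$. Integrating three times,

$$\log D(\eta)=\frac{\pi^2}2\eta^2\log\eta-\log\eta-\mathcal B(\eta)+d_0+d_1\eta+d_2\eta^2,$$

with real constants $d_i$. As $\eta\downarrow0$, the derivative of $-\log\eta-\mathcal B$ tends to the integral in (3.6), which equals $-8\log2=(\log D)'(0)$. Thus $d_1=0$.

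At $\eta=\eta_\tau$ we have $\arg\eta=\pi/3$, and we obtain

$$\frac1{2\pi}\operatorname{Im}\log D(\eta_\tau)=\frac\tau{12}\log\tau+d\,\tau-\frac16+\psi(\tau),$$

where $d$ is a pure number. Together with $\log D=-8\eta\log2+O(\eta^3)$, this identity gives the expansion of $\psi$ at zero. The decay of $\psi$ follows from (2.4), since $\operatorname{Re}2\pi\sqrt{\eta_\tau}>3.8\,\tau^{1/4}$.

We now define $G$. By (4.4),

$$\mathcal N=\gamma L^4h^{4/3}\ell^{1/3},\qquad \gamma=\frac{3^{13/6}(1+z_0)^{2/3}}{16\pi^{5/3}}.$$

Let $\ell(s)$ be the piecewise linear function with $\ell(N\log b)=\ell_N$. Its slope is $1+O(1/s)$. For small $h$, let $s(h)$ be the large solution of $\gamma h^{4/3}e^{4s}=\ell(s)^{2/3}$, and set

$$G(h)=\gamma h^{4/3}\big[\ell(s(h))-3d\big]^{1/3}.\tag{5.6}$$

This function is increasing for small $h$. Since $s(h)\sim\frac13|\log h|$, it has the asymptotic form stated in the theorem.

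At a zero in our range, $c/\ell\le\tau\le C$. The definition of $s(h)$ then gives $s(h)=\log L-\frac14\log\tau+o(1)$. Hence

$$L^4G(h)=\mathcal N\Big(1-\frac{\frac14\log\tau+3d+o(1)}\ell\Big)^{1/3}=\mathcal N-\frac\tau{12}\log\tau-d\,\tau+o(1).$$

Inserting (5.5), and using the continuity of $\psi$ on $[0,\infty)$, we obtain (1.3). The theorem is proved. ∎

The crossover cannot be removed by a better choice of the distribution function.

**Corollary.** *Fix $T>0$. There is no nondecreasing function $\tilde G$ and constant $c$ such that $L^4\tilde G(h_j(L))=j-c+o(1)$ uniformly for $j\le T\log L$.*

*Proof.* Suppose that they exist, and let $L'=b^nL$ with $n$ fixed. By monotonicity and (1.3), $L'^4|\tilde G-G|\le C$ between the first zero of $L'$ and its zero of order $T\log L'$. The constant $C$ does not depend on $n$.

Put $\tau_n=Tb^{-4n}/2$. This interval contains $h_j(L)$ for all $j\le\tau_n\log L$. Comparing the two rules at $L$, along indices $j\to\infty$ with $j/\log L\to\tau$, gives

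$$|\psi(\tau)-\tfrac12+c|\le Cb^{-4n}\qquad(0\le\tau\le\tau_n).$$

But $\psi(0)-\psi(\tau_n)\asymp b^{-2n}$, which is a contradiction for large $n$. ∎

## 6. Conclusions

For the weakly coupled $\phi^4_4$ model, we have located the first $T\log L$ Lee-Yang zeros to a vanishing fraction of their spacing. The law tested in [3] holds uniformly over this range, with the amplitudes (5.1). The Janke-Kenna rule is replaced by (1.3).

The crossover has a simple origin. At the $j$-th zero, the fluctuations around the two complex saddle points have a mass with $|m|L\asymp(j/\log L)^{1/4}$. When this is small, only the uniform mode contributes to the offset, which is $1/3$ up to $r_j$. When it is large, the other modes cancel the phase of the uniform one, and the offset becomes $1/2$.

The simulations of [3] have $j/\log L$ between about $0.24$ and $1.9$, inside the crossover. The ratio $h_2/h_1$ computed from table 2 of that paper falls from $2.19$ at $L=8$ to $2.12$ at $L=64$. These values lie between the half-integer value $3^{3/4}\approx2.28$ and the limit $t_2/t_1\approx1.96$. This is consistent with our picture, although such sizes cannot test an asymptotic theorem.

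The proof requires small coupling and $L=b^N$. We expect (1.3) to hold for the Ising model with the same $\psi$ and $r_j$, but we have not proved it. Nor have we shown that the function (5.6), on which the finite-volume zeros collapse, is the cumulative distribution of the infinite system.
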